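\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\SPT}{\operatorname{SPT}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\allowdisplaybreaks

\begin{document}

\title[Garvan's congruences for the smallest parts function]
{A Short Proof of Garvan's Congruences\\ for the Smallest Parts Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garvan extended Andrews' congruences for $\spt(n)$ mod $5$, $7$ and $13$ to all
$n$ for which $1-24n$ is not a nonzero square to the given modulus. Earlier
proofs rest on moment relations found by machine or on harmonic Maass forms. We
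give a proof that starts from the definition of $\spt(n)$, treats the three
primes together and can be checked by hand. It uses a telescoping sum,
Liouville's theorem and Ramanujan's differential equations. The same argument
leads to Garvan's generating function congruences for $\spt(n)$ mod primes up
to $37$ and for the rank moments mod $11$.
\end{abstract}

\maketitle

\section{Introduction}

Count each partition of $n$ as many times as its smallest part occurs, and call
the total $\spt(n)$. For instance, the table
$$
\begin{array}{ll}
3 & 1\\
2+1 & 1\\
1+1+1 & 3
\end{array}
$$
gives $\spt(3)=5$, while the number of partitions is $p(3)=3$. Andrews
\cite{An} introduced this function and showed that $\spt(5n+4)$, $\spt(7n+5)$
and $\spt(13n+6)$ are divisible by $5$, $7$ and $13$ respectively. Garvan
\cite[Theorem 2.1]{Ga} proved the stronger result that, for $t=5,7,13$,
\begin{equation}\label{eq:main}
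\spt(n)\equiv-2\left(n+\tfrac{t^2-1}{24}\right)p(n)\pmod t
\qquad\text{if }\leg{1-24n}{t}\ne1 .
\end{equation}
Our purpose is to give a simpler proof of this theorem.

Garvan's argument begins with Andrews' formula for $\spt(n)$ in terms of the
second rank moment. It then takes one relation between rank and crank moments
from \cite{AtG} for each of the three primes. These relations were found by
computer algebra, and the one needed for $t=13$ involves ten moments and
coefficients of up to $21$ digits. Ahlgren and Kim \cite[Theorem 2]{AK} found a
uniform explanation: \eqref{eq:main} holds because there are no cusp forms of
weight $6$, $8$ or $14$. Their deduction is brief, but it starts from identities
of Zagier \cite{Za}, whose proof requires Bringmann's harmonic Maass form
\cite{Br} and the holomorphic projection of Rankin--Cohen brackets \cite{Me};
see \cite{Wa1} for the details. The recent treatments of Andrews' congruences by
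Wang \cite{Wa2} and Singh \cite{Si} also depend on this Maass form.

In Section \ref{sec:main} we prove the theorem of Ahlgren and Kim, and with it
\eqref{eq:main}, directly from the definition of $\spt(n)$. That section is
complete in itself. It assumes only textbook facts about Bernoulli numbers and
modular forms of level one. It needs no theorem on ranks or cranks, no basic
hypergeometric transformation, no nonholomorphic function and no machine
computation.

Several of the ideas are borrowed. The two-variable series we use is the
spt-crank series of Andrews, Garvan and Liang \cite{AGL}. Its $q$-difference
equation is equivalent to the known one for the universal mock theta function
(see \cite{Hi}). Equation \eqref{eq:pde} is a form of the rank-crank PDE of
Atkin and Garvan \cite{AtG}, and the idea of getting such equations from
ellipticity is in \cite{BZ} and \cite{Zw}. The combination \eqref{eq:xi} of
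Taylor coefficients is the one Eichler and Zagier \cite[\S3]{EZ} attach to a
Jacobi form. Fermat's theorem is used to compare two moments in \cite{Ga} and
\cite{BGM}. What we add is the route through these ideas. The difference
equation comes from the spt-crank series by telescoping. A single
Eichler--Zagier combination, of which four terms survive mod $\ell$, then
replaces both the moment relations and the holomorphic projection.

The later sections are applications and are not needed for \eqref{eq:main}.
Section \ref{sec:U} contains a lemma on the $U$-operator. In Section
\ref{sec:spt} we obtain the congruences of \cite[Theorem 6.1]{Ga} from eight
values of $\spt(n)$. In Section \ref{sec:rank} we obtain the rank moment
congruences of \cite[Theorem 5.1]{Ga} from the ranks of the partitions of $6$.

\section{The congruences mod $5$, $7$ and $13$}\label{sec:main}

Let $q=e^{2\pi i\tau}$ with $\Im\tau>0$, and put
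$$
(a)_\infty=\prod_{n\ge0}(1-aq^n),\qquad \eta=q^{1/24}(q)_\infty,\qquad
E_k=1-\frac{2k}{B_k}\sum_{n\ge1}\sigma_{k-1}(n)q^n .
$$
We write $\MM_k$ and $\CS_k$ for the modular forms and cusp forms of weight $k$
on $SL_2(\Z)$. Throughout, $\ell>3$ is prime. A series is
\emph{$\ell$-integral} if its coefficients are rational with denominators prime
to $\ell$, and $f\equiv g\pmod{\ell^e}$ means that $(f-g)/\ell^e$ is
$\ell$-integral.

We use the following classical facts. For even $k\ge4$, the series $E_k$ is a
polynomial of weight $k$ in $E_4,E_6$ over $\Q$, and $\CS_6=\CS_8=\CS_{14}=0$.
With $\delta=24\,q\frac{d}{dq}$, Ramanujan's equations \cite{Ra} are
\begin{equation}\label{eq:ram}
\begin{aligned}
\delta\eta&=E_2\eta, &\delta E_2&=2(E_2^2-E_4),\\
\delta E_4&=8(E_2E_4-E_6),\quad &\delta E_6&=12(E_2E_6-E_4^2).
\end{aligned}
\end{equation}
By the theorems of von Staudt--Clausen and Kummer, $B_k$ is $\ell$-integral
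unless $\ell-1$ divides $k$, and
\begin{equation}\label{eq:bern}
\ell B_{\ell-1}\equiv-1,\qquad \frac{B_{\ell+1}}{\ell+1}\equiv\frac{B_2}{2},
\qquad E_{\ell+1}\equiv E_2\pmod\ell .
\end{equation}

\begin{theorem}\label{thm:main}
Let $a(n)=12\spt(n)+(24n-1)p(n)$.
\begin{enumerate}
\item[(i)] {\rm(Ahlgren--Kim)} There is an $\ell$-integral
$f_\ell\in\CS_{\ell+1}$ such that
$$
\sum_{n\ge0}\left(1-\leg{1-24n}{\ell}\right)a(n)\,q^{n-1/24}
\equiv\frac{f_\ell}{\eta}\pmod\ell .
$$
\item[(ii)] {\rm(Garvan)} The congruence \eqref{eq:main} holds for $t=5,7,13$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (ii) follows from (i). Indeed $f_t=0$ for $t=5,7,13$, so $t$ divides $a(n)$
whenever the Legendre symbol is $0$ or $-1$, and division by $12$ gives
\eqref{eq:main}. We prove (i) in four steps.

\subsection*{Step 1. A telescoping sum}
For $n\ge0$ let
$$
u_n(z)=\frac{q^n(q^{n+1})_\infty}{(zq^n)_\infty(q^n/z)_\infty},
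\qquad\text{and put}\qquad V(z)=(1-z^{-1})\sum_{n\ge0}u_n(z).
$$
Sorting partitions by their smallest part $n$ gives
\begin{equation}\label{eq:gen}
\sum_{n\ge1}u_n(1)=\sum_{n\ge1}\frac{q^n}{(1-q^n)^2(q^{n+1})_\infty}
=\sum_{n\ge1}\spt(n)q^n .
\end{equation}
Let $T_n=(q^{n+1})_\infty/\bigl((zq^{n+1})_\infty(q^n/z)_\infty\bigr)$. Then
$$
\left(1-\tfrac1{qz}\right)u_n(qz)+qz^2(z-1)u_n(z)=(1-qz^2)(T_n-T_{n-1}).
$$
To see this, divide by
$(q^{n+1})_\infty/\bigl((zq^n)_\infty(q^{n-1}/z)_\infty\bigr)$ and put $y=q^n$.
What remains is
$$
y\left(1-\tfrac1{qz}\right)(1-zy)+qz^2(z-1)y\left(1-\tfrac y{qz}\right)
=(1-qz^2)\left[(1-zy)\left(1-\tfrac y{qz}\right)-(1-y)\right],
$$
in which the coefficients of $y$ and $y^2$ agree. Since $T_{-1}=0$ and
$T_n\to1$, summing over $n$ yields
\begin{equation}\label{eq:diff}
V(qz)+qz^3V(z)=1-qz^2 .
\end{equation}

\subsection*{Step 2. The heat equation}
Put $z=e^{2x}$ and
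$$
\rho(x)=-2q^{-1/24}e^xV(z),\qquad
\theta(x)=\sinh x\prod_{n\ge1}\frac{(1-zq^n)(1-q^n/z)}{(1-q^n)^2}.
$$
Separating the term $n=0$, we have
\begin{equation}\label{eq:rho}
\rho=\frac1{\eta\theta}-4q^{-1/24}\sinh x\sum_{n\ge1}u_n(z).
\end{equation}
Let $D=\partial/\partial x$ and $H=\delta+D^2$. The function
$$
\eta\theta\rho=\sum_{n\ge0}\frac{u_n}{u_0}
=\sum_{n\ge0}q^n\prod_{j=0}^{n-1}\frac{(1-zq^j)(1-q^j/z)}{1-q^{j+1}}
$$
is holomorphic in $(x,\tau)$. By the quotient rule, $\theta^3H\rho$ is
therefore entire in $x$.

Define $(\sigma f)(x,\tau)=q^{-3/2}e^{-6x}f(x+\pi i\tau,\tau)$. The chain rule
gives $\delta\sigma=\sigma(\delta+12D-36)$ and $D\sigma=\sigma(D-6)$, so $H$
commutes with $\sigma$. Equation \eqref{eq:diff} says that
$$
\sigma\rho+\rho=2q^{-1/24}e^{-x}-2q^{-25/24}e^{-5x},
$$
and $H$ kills both terms on the right. Hence $\sigma H\rho=-H\rho$. The product
for $\theta$ shows that $\theta(x+\pi i\tau)=-q^{-1/2}e^{-2x}\theta(x)$, and both
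$\theta$ and $\rho$ change sign under $x\mapsto x+\pi i$. So $\theta^3H\rho$ has
periods $\pi i$ and $\pi i\tau$, and by Liouville's theorem it does not depend
on $x$. As $x\to0$ we have $\theta\sim x$ and $\rho\sim1/(\eta x)$. Thus
\begin{equation}\label{eq:pde}
H\rho=\frac{2}{\eta\theta^3}.
\end{equation}

\subsection*{Step 3. A family of modular forms}
Write $\rho=\sum\rho_jx^j$ and $H\rho=\sum\phi_jx^j$. Only odd $j$ occur, with
$j\ge-1$ in the first sum and $j\ge-3$ in the second. For odd $\nu\ge3$ define
\begin{equation}\label{eq:xi}
\xi_\nu=\sum_{m=0}^{(\nu+1)/2}c_m\,\delta^m\rho_{\nu-2m},\qquad
c_m=\prod_{i=1}^m\frac1{2i(2\nu-2i-1)} .
\end{equation}
We claim that
\begin{equation}\label{eq:modular}
\eta\,\xi_\nu\in\MM_{\nu+1}.
\end{equation}
For example, $\rho_3+\frac16\delta\rho_1+\frac1{24}\delta^2\rho_{-1}
=\frac4{45}E_4/\eta$.

We have $\phi_{j-2}=j(j-1)\rho_j+\delta\rho_{j-2}$ and
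$c_{m-1}=2m(2\nu-2m-1)c_m$, where $c_{-1}=0$. Since
$(\nu-2m)(\nu-2m-1)+2m(2\nu-2m-1)=\nu(\nu-1)$, it follows that
\begin{equation}\label{eq:xiphi}
\nu(\nu-1)\,\xi_\nu=\sum_{m=0}^{(\nu+1)/2}c_m\,\delta^m\phi_{\nu-2-2m}.
\end{equation}
Expanding the logarithm of the product for $\theta$ gives
\begin{equation}\label{eq:theta}
\theta=x\exp\Bigl(\sum_{k=2,4,\dots}\frac{B_k}{k}E_k\frac{(2x)^k}{k!}\Bigr)
=x\exp\left(\tfrac16E_2x^2+\cdots\right).
\end{equation}
Regard $\eta^{-1},E_2,E_4,E_6$ as indeterminates of weights $-\frac12,2,4,6$,
on which $\delta$ acts by \eqref{eq:ram}, and let
$\partial=\partial/\partial E_2$. Equations \eqref{eq:pde} and \eqref{eq:theta}
express $\phi_j$ as $\eta^{-1}$ times a polynomial in $E_2,E_4,E_6$. This
expression has weight $j+\frac52$, and $\partial\phi_j=-\frac12\phi_{j-2}$.

The derivation $\partial\delta-\delta\partial$ multiplies an element $f$ of
weight $k$ by $2k$, because by \eqref{eq:ram} it does so for the four
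generators. As $\delta$ raises weights by $2$, induction gives
$$
\partial\delta^mf=\delta^m\partial f+2m(k+m-1)\,\delta^{m-1}f .
$$
Hence $\partial$ sends the right side of \eqref{eq:xiphi} to
$$
\frac12\sum_{m=0}^{(\nu+1)/2}
\left(c_{m-1}\delta^{m-1}\phi_{\nu-2-2m}-c_m\delta^m\phi_{\nu-4-2m}\right)=0 .
$$
So $\eta\xi_\nu$ is a polynomial of weight $\nu+1$ in $E_4$ and $E_6$ alone,
which proves \eqref{eq:modular}.

\subsection*{Step 4. Reduction mod $\ell$}
Let $A=\sum_{n\ge0}a(n)q^{n-1/24}$. From \eqref{eq:gen}, \eqref{eq:rho} and
\eqref{eq:theta} we read off
\begin{equation}\label{eq:low}
\rho_{-1}=\frac1\eta,\qquad
\rho_1=-\frac{E_2}{6\eta}-4\sum_{n\ge1}\spt(n)q^{n-1/24}
=\tfrac12\delta\rho_{-1}-\tfrac13A .
\end{equation}
By \eqref{eq:rho}, the coefficients of the $q$-series $\rho\sinh x$ lie in
$\Z[z,z^{-1}]$, and its value at $z=1$ is $1/\eta$. Therefore
\begin{equation}\label{eq:L}
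\rho=\frac1{\eta\sinh x}+L(x),
\end{equation}
where the coefficients of the $q$-series $L$ lie in $\Z[e^x,e^{-x}]$. Put
$L_j=L^{(j)}(0)$. For odd $j\ge1$ the expansion of $1/\sinh x$ gives
\begin{equation}\label{eq:int}
j!\,\rho_j=\frac{b_j}{\eta}+L_j,\qquad b_j=(2-2^{j+1})\frac{B_{j+1}}{j+1}.
\end{equation}
Here $L_j$ has integer coefficients, and $L_{j+\ell-1}\equiv L_j\pmod\ell$ by
Fermat's theorem.

Now take $\nu=\ell=2h+1$. The numbers $c_0,\dots,c_{h-1}$ are $\ell$-integral.
We reduce the terms $\ell!\,c_m\delta^m\rho_{\ell-2m}$ of $\ell!\,\xi_\ell$ mod
$\ell$, using \eqref{eq:bern} and \eqref{eq:int}.
\begin{itemize}
\item The term $m=0$ is $\ell!\,\rho_\ell\equiv\rho_1$.
\item The term $m=1$ is congruent to $\frac16\delta\rho_{-1}$, since
$\ell!\,\rho_{\ell-2}\equiv-\rho_{-1}$ and $c_1\equiv-\frac16$.
\item The terms with $2\le m<h$ vanish, since $\rho_{\ell-2m}$ is
$\ell$-integral.
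\item For the last two terms, note that
$$
\frac1{\ell c_h}=\prod_{i=1}^{h}2i\,\prod_{i=1}^{h-1}(2\ell-2i-1)
\equiv(-1)^{h-1}(\ell-1)!,\qquad \frac{c_{h+1}}{c_h}\equiv-\frac12 .
$$
Their sum is thus congruent to
$-(-\delta)^h(\rho_1-\frac12\delta\rho_{-1})=\frac13(-\delta)^hA$.
\end{itemize}
Adding these and using \eqref{eq:low}, we get
$\ell!\,\xi_\ell\equiv\frac23\delta\rho_{-1}-\frac13\bigl(A-(-\delta)^hA\bigr)$.
Since $\eta\,\delta\rho_{-1}=-E_2\equiv-E_{\ell+1}$, this is the same as
$$
\eta\bigl(A-(-\delta)^hA\bigr)\equiv-3\,\ell!\,\eta\xi_\ell-2E_{\ell+1}
\pmod\ell .
$$
The right side lies in $\MM_{\ell+1}$ by \eqref{eq:modular}. The left side has
integer coefficients and no constant term. So the right side is $\ell$-integral,
and subtracting an $\ell$-integral multiple of $\ell E_{\ell+1}$ makes it a cusp
form $f_\ell$. Finally, $(-\delta)^h$ multiplies $q^{n-1/24}$ by
$(1-24n)^h\equiv\leg{1-24n}{\ell}$. This proves (i).
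\end{proof}

\section{Modular forms and the $U$-operator}\label{sec:U}

Let $\beta_\ell$ be the least positive solution of
$24\beta_\ell\equiv1\pmod\ell$, and let $r_\ell=(24\beta_\ell-1)/\ell$. Define
$\sum c(n)q^{n/24}\mid U=\sum c(\ell n)q^{n/24}$, so that
$$
\sum_{n\ge0}c(n)q^{n-1/24}\mid U=\sum_{n\ge0}c(\ell n+\beta_\ell)q^{n+r_\ell/24}.
$$
Put $\Delta=\eta^{24}$ and $Y=\eta(\tau)^\ell/\eta(\ell\tau)$, and note that
$Y\equiv1\pmod\ell$. The next result is a variant of the trace arguments in
\cite{Ch} and \cite[\S3]{Ga}.

\begin{prop}\label{prop:U}
Let $k$ be even with $e=k-\frac{\ell+3}2\ge1$, and let $F\in\MM_k$ be
$\ell$-integral.
\begin{enumerate}
\item[(i)] The series $\eta^\ell\cdot\bigl(\frac{F}{Y\eta}\mid U\bigr)$ is
congruent mod $\ell^e$ to an $\ell$-integral form in $\CS_k$.
\item[(ii)] We have $\frac F\eta\mid U\equiv\eta^{r_\ell}G\pmod\ell$ for some
$\ell$-integral $G\in\MM_{k-(\ell+r_\ell)/2}$.
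\end{enumerate}
\end{prop}

\begin{proof}
The series in (i) is $(wF)\mid U$, where
$w=(\eta(\ell\tau)/\eta(\tau))^{\ell+1}$. The exponent $\ell+1$ is even and $24$
divides $\ell^2-1$, so the usual criterion for eta-quotients shows that $w$ is
invariant under $\Gamma_0(\ell)$. Thus $g=F(\ell\tau)/w$ has weight $k$ on
$\Gamma_0(\ell)$. From $\eta(-1/\tau)=\sqrt{-i\tau}\,\eta(\tau)$ we get
$$
\tau^{-k}g(-1/\tau)=\ell^{(\ell+1)/2-k}\,(wF)(\tau/\ell).
$$
The trace of $g$ to $SL_2(\Z)$ is $g$ plus the sum of the translates of this
function by $0,1,\dots,\ell-1$. Hence $\ell^eg+(wF)\mid U$ is an $\ell$-integral
weakly holomorphic form of weight $k$ and level one. Since $wF=O(q)$, its
coefficients of $q^{-m}$ with $m\ge0$ are divisible by $\ell^e$. We remove them
one at a time with the forms $E_4^aE_6^b/\Delta^m$, $4a+6b=k+12m$. This proves
(i).

Mod $\ell$, the cusp form in (i) is congruent to
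$\eta^\ell\cdot(\frac F\eta\mid U)=O(q^\lambda)$, where
$\lambda=(\ell+r_\ell)/24$. An $\ell$-integral form whose constant term is
divisible by $\ell$ is congruent to $\Delta$ times an $\ell$-integral form.
Applying this remark $\lambda$ times gives (ii).
\end{proof}

\section{Congruences for $\spt(n)$ mod other primes}\label{sec:spt}

Let $\SPT_\ell=\sum_{n\ge0}\spt(\ell n+\beta_\ell)q^n$. Theorem \ref{thm:main}
shows that $\SPT_\ell\equiv0\pmod\ell$ for $\ell=5,7,13$. The other cases of
\cite[Theorem 6.1]{Ga} are as follows.

\begin{theorem}[Garvan]\label{thm:spt}
For each prime in the table below,
$\SPT_\ell\equiv(q)_\infty^{r_\ell}G_\ell\pmod\ell$.
$$
\begin{array}{c|c|c|c|c|l}
\ell&\beta_\ell&r_\ell&1+(\ell-r_\ell)/2&\spt(\beta_\ell)&G_\ell\\ \hline
11&6&13&0&26&4\\
17&5&7&6&14&14E_6\\
19&4&5&8&10&10E_4^2\\
23&1&1&12&1&E_4^3+7\Delta\\
29&23&19&6&5092&17E_6\\
31&22&17&8&3998&30E_4^2\\
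37&17&11&14&1048&12E_4^2E_6
\end{array}
$$
\end{theorem}

\begin{proof}
Applying $U$ to Theorem \ref{thm:main}(i) gives
$12q^{r_\ell/24}\SPT_\ell\equiv(f_\ell/\eta)\mid U$. By Proposition
\ref{prop:U}(ii), the congruence therefore holds for every $\ell>3$ with some
$\ell$-integral $G_\ell$ of weight $1+(\ell-r_\ell)/2$. (This general statement
is \cite[Corollary 4.2]{Ga2}; Ahlgren and Kim also deduce it from their
theorem.) For the listed primes other than $23$ the space is one-dimensional,
so $\spt(\beta_\ell)$ determines $G_\ell$ mod $\ell$. For $\ell=23$ we have
$G_\ell\equiv E_4^3+c\Delta$. The coefficient of $q$ gives
$719+c\equiv\spt(24)=6545$, so $c\equiv7\pmod{23}$.
\end{proof}

\section{Congruences for the rank moments mod $11$}\label{sec:rank}

Dyson's rank of a partition is obtained by subtracting the number of parts from
the largest part. Let $N(m,n)$ count the partitions of $n$ of rank $m$, and let
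$N_k(n)=\sum_mm^kN(m,n)$. In this section only, we use the following identity
of Andrews, Garvan and Liang \cite{AGL}:
\begin{equation}\label{eq:AGL}
\sum_{n\ge0}\sum_mN(m,n)z^mq^n
=\frac{(q)_\infty}{(zq)_\infty(q/z)_\infty}+(1-z)(1-z^{-1})\sum_{n\ge1}u_n(z).
\end{equation}

\begin{theorem}[Garvan]\label{thm:rank}
We have $\sum_{n\ge0}N_k(11n+6)q^n\equiv(q)_\infty^{13}K_k\pmod{11}$, where
\begin{gather*}
K_2=3,\qquad K_4=7,\qquad K_6=4+E_4,\\
K_8=5+6E_4+6E_6,\qquad K_{10}=5+4E_4+6E_6+6E_4^2 .
\end{gather*}
\end{theorem}

\begin{proof}
Take $\ell=11$. By \eqref{eq:rho}, the right side of \eqref{eq:AGL} is
$q^{1/24}\rho\sinh x$. So \eqref{eq:L} gives, for even $k\ge2$,
\begin{equation}\label{eq:NL}
2^k\sum_{n\ge0}N_k(n)q^{n-1/24}=\sum_{j\text{ odd}}\binom kjL_j .
\end{equation}
The theorem results from substituting into \eqref{eq:NL} the congruences
\begin{equation}\label{eq:five}
(L_1,L_3,L_5,L_7,L_9)\mid U\equiv
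\eta^{13}\cdot(6,\ 0,\ 7E_4,\ 5E_6,\ 5E_4^2)\pmod{11},
\end{equation}
which we now prove.

The partitions of $6$ have ranks $0,\pm1,\pm1,\pm2,\pm3,\pm5$. Since
$$
\frac{2\cosh2mx-2}{\sinh x}=4\sum_{i=1}^m\sinh(2i-1)x,
$$
the coefficient of $q^{13/24}$ in $L_j\mid U$ is
$4(5+3\cdot3^j+2\cdot5^j+7^j+9^j)$. For $j=1,3,5,7,9$ this is congruent to
$6,0,7,5,5$. It is thus enough to show that $L_j\mid U$ is congruent to
$\eta^{13}$ times a form in $\MM_{j-1}$.

As $E_{10}\equiv1$, Proposition \ref{prop:U}(ii) with $F=E_{10}$ gives
$\eta^{-1}\mid U\equiv0$. By \eqref{eq:low} and \eqref{eq:int} we have
$L_1=4\sum(np(n)-\spt(n))q^{n-1/24}$, so the case $j=1$ follows from Theorem
\ref{thm:spt}.

For the other cases, let $\nu\in\{3,5,9,17\}$ and
$F_\nu=\nu!\,\eta\xi_\nu\in\MM_{\nu+1}$. By \eqref{eq:xi} and \eqref{eq:int},
each series $\nu!\,c_m\rho_{\nu-2m}$ is $11$-integral, except that for $\nu=9$
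one factor $11$ may occur in the denominator when $m=0$ or $m\ge3$. On the
coefficients retained by $U$, the operator $\delta^m$ acts by multiples of
$11^m$. Hence only $m=0$ contributes mod $11$, and
\begin{equation}\label{eq:LF}
L_\nu\mid U\equiv\frac{F_\nu-b_\nu}{\eta}\,\Big|\,U\pmod{11}.
\end{equation}
For $\nu\ne9$ both $F_\nu$ and $b_\nu$ are $11$-integral, so $b_\nu$ may be
dropped. Proposition \ref{prop:U}(ii), applied to $F_3E_{10}$, $F_5E_{10}$ and
$F_{17}$, now settles $j=3,5,7$, because $L_7\equiv L_{17}$.

For $\nu=9$, the series $11(F_9-b_9)$ is an $11$-integral linear combination of
$1$ and $E_{10}$, and we work mod $121$. Let
$\epsilon=-11\sum_{n\ge1}\sigma_9(n)q^n$. Then
$$
\log Y=-11\sum_{n\ge1}\sum_{11\nmid d}\frac{q^{dn}}d\equiv\epsilon,\qquad
Y\equiv1+\epsilon,\qquad E_{10}=1+24\epsilon\equiv1+2\epsilon .
$$
So mod $121$ both $1$ and $E_{10}$ are $11$-integral combinations of
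$E_{10}/Y\equiv1+\epsilon$ and $E_{10}^2/Y\equiv1+3\epsilon$. We have
$\CS_{10}=0$, and $\Delta E_4^2$ spans $\CS_{20}$. Proposition \ref{prop:U}(i)
and \eqref{eq:LF} therefore show that $11L_9\mid U$ is congruent mod $121$ to a
constant multiple of $\eta^{13}E_4^2$. Division by $11$ gives the case $j=9$.
\end{proof}

\section{Concluding remarks}

The failure of modularity of the spt generating function is carried by the
right side of \eqref{eq:diff}. The heat operator removes that side, and
\eqref{eq:xiphi} shows that $\xi_\nu$ depends only on $H\rho$ once $\nu\ge3$.
This is why no nonholomorphic completion is needed. The factor $\nu(\nu-1)$
vanishes at $\nu=1$, where \eqref{eq:xi} gives the mock modular form $-A/3$.

Garvan passes from Theorems \ref{thm:spt} and \ref{thm:rank} to congruences on
single progressions, such as $\spt(7^4\cdot17n+243)\equiv0\pmod{17}$, and to two
such progressions for the rank mod $11$ \cite[Theorem 6.2 and Corollary
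5.3]{Ga}. He shows that the forms $\eta^rG$ involved are Hecke eigenforms when
$G$ spans its space, and he computes eigenvalues divisible by $\ell$. That last
step applies unchanged. We have not shortened it and do not repeat it here.

\end{document}
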